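\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Star configurations: a short proof]{A short proof of the
classification of star configurations on generic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be a generic form in $\CC[x_0,\ldots,x_n]$. A theorem of
Carlini, Guardo, and Van Tuyl describes when $F$ lies in the ideal
generated by the $r$-fold products of $l$ linear forms. In particular,
it lists the star configurations of points that lie on a generic
hypersurface. We give a short, self-contained proof, which includes the
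case of plane curves. It needs no induction, no computer calculation,
and no outside result on L\"uroth quartics.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\CC[x_0,\ldots,x_n]$, and let $S_d$ be the space of forms of
degree $d$. A presentation $F=\sum G_iM_i$ of a form has a geometric
meaning: the hypersurface $V(F)\subset\PP^n$ contains the common zeros
of the $G_i$. Asking for such a presentation of the generic form leads
to the classical study of linear spaces on hypersurfaces
\cite[Theorem 12.8]{Harris} and, more generally, of complete
intersections \cite{CCG}. This note concerns the case in which the
$G_i$ are products of linear forms.

Put $[l]=\{1,\ldots,l\}$. Linear forms $L_1,\ldots,L_l$ are called
{\bf general} if any $\min\{l,n+1\}$ of them are linearly independent.
For $\sigma\subseteq[l]$ we write $L_\sigma=\prod_{i\in\sigma}L_i$,
with $L_\emptyset=1$.

\begin{problem}\label{question}
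Given $(n,l,r,d)$, does the generic $F\in S_d$ have a presentation
\begin{equation}\label{expression}
F=\sum_{\sigma\subseteq[l],\ |\sigma|=r}L_\sigma M_\sigma
\end{equation}
with general linear forms $L_1,\ldots,L_l$ and with
$M_\sigma\in S_{d-r}$?
\end{problem}

Carlini, Guardo, and Van Tuyl posed this question and gave the
following answer.

\begin{thm}[{\cite[Theorem 1.2]{CGVT}}]\label{main}
Let $n,l,r,d$ be positive integers with $r\leq\min\{d,l\}$.
\begin{enumerate}
\item For $l-r+1<n$ and $d\geq 2n-2$, the generic $F\in S_d$ has no
presentation \eqref{expression}.
\item For $l-r+1=n$, the generic $F\in S_d$ has a presentation
\eqref{expression} exactly when
\begin{enumerate}
\item[(a)] $n=1$, or
\item[(b)] $r\leq 3$, or
\item[(c)] $(n,l,r)=(2,5,4)$ and $d\geq 5$.
\end{enumerate}
\item For $l-r+1>n$, every $F\in S_d$ has a presentation
\eqref{expression}.
\end{enumerate}
\end{thm}

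In \cite{CGVT}, part (1) is stated for $d\gg0$, and part (2) is written
as a list of eight families. Our (a) is their family $(i)$, our (c) is
their $(v)$, and for $n\geq2$ our (b) collects $(ii)$--$(iv)$ and
$(vi)$--$(viii)$.

The only earlier proof known to us is spread over two papers. In
\cite{CGVT}, the ideal of a star configuration is found by induction on
$(l,r)$. The case $r=3$ of (2) is then proved by induction on $n$,
using block evaluation matrices and separate choices for $d=3$ and
$d>3$. For $n=2$ that paper relies on Carlini and Van Tuyl \cite{CVT},
where five lines require three arguments. Quartics are excluded by
quoting the theorem that L\"uroth quartics form a hypersurface
\cite{Luroth,OS}, quintics are checked by computer, and the degrees
$d\geq6$ are treated with a $10\times10$ matrix.

We keep the framework of these two papers: count parameters,
differentiate \eqref{expression}, and evaluate at the points of the
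configuration. Our contribution is to replace the rank computations.
We write the differential as a single formula \eqref{T}, from which
each case follows in a few lines. For $r\leq3$ we give a preimage of
each coordinate vector, for all $n$ and $d$ at once. For five lines and
$d\geq5$, a cyclic choice of the $M_\sigma$ reduces the problem to the
fact that $5$ is odd. For five lines and $d=4$, the conic tangent to
the lines gives a vector in the kernel. The only outside results we use
are the textbook facts on fibre dimensions and on differentials of
dominant maps. All other citations are for attribution.

Section 2 contains an interpolation lemma and the proof of (3). In
Section 3 we count parameters, which proves (1) and rules out most
tuples in (2). Section 4 turns (2) into a question about a linear map.
We answer it for $r\leq3$ in Section 5, and for five lines in
Section 6.

\section{Star configurations and interpolation}

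Fix general linear forms $L_1,\ldots,L_l$, and let
$I=(L_\sigma : |\sigma|=r)$. The forms that have a presentation
\eqref{expression} with these $L_i$ are the elements of $I_d$.

\begin{defn}
The {\bf star configuration} $\XX(l,r)$ is the set of points of $\PP^n$
at which at least $l-r+1$ of the $L_i$ vanish. Equivalently, it is the
zero set of $I$. When $l-r+1=n$, we denote it by $\XX(l)$.
\end{defn}

Suppose that $l-r+1=n$. Then $\XX(l)$ consists of $\binom ln$ points
$p_\tau$, one for each $\tau\subseteq[l]$ with $|\tau|=l-n=r-1$, where
$p_\tau$ is the common zero of the $n$ forms $L_k$ with $k\notin\tau$.
The letter $\tau$ will always denote a subset of this size. No $n+1$ of
the $L_i$ have a common zero in $\PP^n$, so for every
$\sigma\subseteq[l]$,
\begin{equation}\label{vanishing}
L_\sigma(p_\tau)\neq0\quad\Longleftrightarrow\quad\sigma\subseteq\tau.
\end{equation}
We fix a linear form $H$ that vanishes at no point of $\XX(l)$, and we
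regard $p_\tau$ as a vector in $\CC^{n+1}$, scaled so that
$H(p_\tau)=1$.

\begin{lem}\label{interpolation}
Let $L_1,\ldots,L_l$ be general linear forms, with $l\geq n$.
\begin{enumerate}
\item[$(i)$] The products $L_\tau$ with $|\tau|=l-n$ are a basis of
$S_{l-n}$.
\item[$(ii)$] If $r=l-n+1$ and $d\geq r$, then the evaluation map
\[S_d\longrightarrow\CC^{\binom ln},\qquad F\longmapsto(F(p_\tau))_\tau,\]
is surjective, and its kernel is $I_d$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ By \eqref{vanishing}, $L_\tau$ vanishes at every point of
$\XX(l)$ except $p_\tau$. So the $L_\tau$ are linearly independent, and
there are $\binom ln=\dim S_{l-n}$ of them.

$(ii)$ Put $e=d-r+1$. By $(i)$ we have $S_d=\sum_\tau L_\tau S_e$. For
each $\tau$, the form $H$ and the $L_k$ with $k\notin\tau$ are a basis
of $S_1$, and $L_\tau L_k\in I$ for these $k$. Hence
$L_\tau S_e\subseteq\CC\,L_\tau H^e+I_d$, and the forms $L_\tau H^e$
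span $S_d/I_d$. By \eqref{vanishing}, evaluation kills $I_d$ and sends
these forms to a basis of $\CC^{\binom ln}$. It therefore induces an
isomorphism $S_d/I_d\to\CC^{\binom ln}$.
\end{proof}

\begin{rem}
Part $(i)$, with this proof, is the interpolation theorem of Chung and
Yao \cite{CY}. Part $(ii)$ is also known; see
\cite[Proposition 2.9]{GHM} or \cite[Section 2]{CGVT}. It shows that,
for $l-r+1=n$, Question \ref{question} asks whether the generic
hypersurface of degree $d$ contains an $\XX(l)$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main} (3)]
Here $l\geq n+r$. Take any general $L_1,\ldots,L_l$. Lemma
\ref{interpolation} $(i)$, applied to $L_1,\ldots,L_{n+r}$, gives
$I_r=S_r$. Thus $I_d=S_d$ for all $d\geq r$.
\end{proof}

\section{Non-existence by counting parameters}

We use the following count twice. Suppose that a family of subvarieties
of $\PP^n$ has dimension $m$, and that each member imposes $c>m$
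independent conditions on $S_d$. The pairs $(X,F)$, where $X$ is a
member and $F\in S_d$ vanishes on $X$, form a variety of dimension
$m+\dim S_d-c<\dim S_d$. So the generic $F$ vanishes on no member of
the family.

\begin{proof}[Proof of Theorem \ref{main} (1)]
Since $l-r+1\leq n-1$, the forms $L_1,\ldots,L_{l-r+1}$ vanish on a
common line. Each $L_\sigma$ with $|\sigma|=r$ is divisible by one of
them, so every form \eqref{expression} vanishes on a line. The lines of
$\PP^n$ form a family of dimension $2n-2$, and each imposes
$d+1>2n-2$ conditions.
\end{proof}

The second count is the one made in \cite[Theorem 3.1]{CVT} and
\cite[Theorem 3.2]{CGVT}.

\begin{lem}\label{count}
Let $l-r+1=n$ and $d\geq r$. If $n=2$ and $r\geq5$, or if $n\geq3$ and
$r\geq4$, then the answer to Question \ref{question} is negative.
\end{lem}

\begin{proof}
The $l$ hyperplanes depend on $nl$ parameters, and $\XX(l)$ imposes
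$\binom ln$ conditions by Lemma \ref{interpolation} $(ii)$. In the
first case $l\geq6$, so $\binom l2>2l$. In the second case
$3\leq n\leq l-3$, so
\[\binom ln\geq\binom l3\geq\frac{l(n+2)(n+1)}{6}
=nl+\frac{l(n-1)(n-2)}{6}>nl.\qedhere\]
\end{proof}

\section{Reformulation: a linear map}

From now on $l-r+1=n$ and $d\geq r$. Let
$U\subseteq (S_1)^l\times (S_{d-r})^{\binom lr}$ be the dense open set
of pairs $(L,M)=((L_k),(M_\sigma))$ in which the $L_k$ are general. To
each $(L,M)\in U$ we attach the linear map
\begin{equation}\label{T}
T:\bigoplus_{k=1}^l S_1/\langle L_k\rangle\longrightarrow\CC^{\binom ln},
\qquad
T(N)_\tau=\sum_{k\notin\tau}\bigl(M_{\tau\cup\{k\}}N_k\bigr)(p_\tau),
\end{equation}
where $N=(N_1,\ldots,N_l)$. It is well defined because $L_k(p_\tau)=0$
for $k\notin\tau$. The next lemma is a form of the tangent space
criterion of \cite[Lemma 4.3]{CVT} and \cite[Lemma 4.3]{CGVT}.

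\begin{lem}\label{criterion}
The answer to Question \ref{question} is positive if and only if $T$ is
surjective for some $(L,M)\in U$. In that case $T$ is surjective for
all $(L,M)$ in a dense open subset of $U$.
\end{lem}

\begin{proof}
The question asks whether the image of
\[\Phi:U\longrightarrow S_d,\qquad
\Phi(L,M)=\sum_{|\sigma|=r}L_\sigma M_\sigma,\]
contains a dense open set. For a morphism of smooth irreducible complex
varieties, this holds if and only if the differential is surjective at
some point, and the differential is then surjective on a dense open set
(see \cite[III.10.4, III.10.5, and Exercise II.3.19]{Hartshorne}). So
it suffices to show that $d\Phi$ is surjective at $(L,M)$ exactly when
$T$ is. By the product rule,
\[d\Phi(N,M')=\sum_{|\sigma|=r}L_\sigma M'_\sigma
+\sum_{|\tau|=r-1}L_\tau\sum_{k\notin\tau}M_{\tau\cup\{k\}}N_k.\]
As $M'$ varies, the first term runs through $I_d$. By
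\eqref{vanishing}, the value of the second term at $p_\tau$ is
$L_\tau(p_\tau)\,T(N)_\tau$, and $L_\tau(p_\tau)\neq0$. The claim now
follows from Lemma \ref{interpolation} $(ii)$.
\end{proof}

\begin{rem}
Whether $\Phi$ is dominant does not change when $U$ is replaced by any
other dense open subset of the same affine space. So the answer to
Question \ref{question} is the same if we allow arbitrary linear forms,
or if we ask for more genericity than we did.
\end{rem}

\section{The case $r\leq3$: $\XX(n)$, $\XX(n+1)$, and $\XX(n+2)$ in $\PP^n$}

\begin{thm}\label{small}
If $l-r+1=n$, $r\leq3$, and $d\geq r$, then the answer to Question
\ref{question} is positive.
\end{thm}

\begin{proof}
Take any general $L_1,\ldots,L_l$, and let $M_\sigma=H^{d-r}$ for all
$\sigma$. Then
\[T(N)_\tau=\sum_{k\notin\tau}N_k(p_\tau),\]
a sum of $n$ terms. By Lemma \ref{criterion}, it is enough to show that
$T$ is surjective. If $r=1$, the target is $\CC$ and
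$T(H,0,\ldots,0)=1$.

If $r$ is $2$ or $3$, write a given subset of $[l]$ of size $r-1$ as
$\{i,j\}$, with $i=j$ when $r=2$. Put
\[N_j=(1-n)L_i,\qquad N_k=L_i\quad\text{for }k\neq j.\]
Then
\[T(N)_\tau=
\begin{cases}
0&\text{if }j\notin\tau,\\
nL_i(p_\tau)&\text{if }j\in\tau.
\end{cases}\]
By \eqref{vanishing}, this is nonzero exactly when $\tau$ contains both
$i$ and $j$, that is, when $\tau=\{i,j\}$. So the image of $T$ contains
every coordinate vector.
\end{proof}

\begin{rem}
Equal forms $M_\sigma$ were used before: in \cite[Sections 5--6]{CGVT}
for $d=3$, and in \cite[Section 3]{CGVT2} for six lines in the plane.
It is the choice of $N$ above that removes the induction on $n$.
\end{rem}

\section{The remaining case: $\XX(5)$ in $\PP^2$}

Let $(n,l,r)=(2,5,4)$. For $i\neq j$, write
$q_{ij}=p_{[5]\setminus\{i,j\}}$ for the common zero of $L_i$ and
$L_j$, and put $M_i=M_{[5]\setminus\{i\}}$. The source and the target
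of $T$ both have dimension $10$, so $T$ is surjective if and only if
its kernel is zero. By \eqref{T}, the kernel is given by the equations
\begin{equation}\label{kernel}
(M_jN_i+M_iN_j)(q_{ij})=0\qquad\text{for all }i\neq j.
\end{equation}

\begin{thm}\label{five}
For $(n,l,r)=(2,5,4)$, the answer to Question \ref{question} is
positive if $d\geq5$ and negative if $d=4$.
\end{thm}

\begin{proof}
Let $L_1,\ldots,L_5$ be any general linear forms.

Suppose first that $d\geq5$. Read indices modulo $5$, and put
$M_i=H^{d-5}L_{i+1}$. For $N\in\ker T$, equation \eqref{kernel} becomes
\[(L_{j+1}N_i+L_{i+1}N_j)(q_{ij})=0.\]
Take $j=i+1$. At $q_{i,i+1}$ the form $L_{i+1}$ vanishes and $L_{i+2}$
does not, so $N_i(q_{i,i+1})=0$. Thus
$N_i\in\langle L_i,L_{i+1}\rangle$, and modulo $L_i$ we may write
$N_i=t_iL_{i+1}$ with $t_i\in\CC$. Now take $j=i+2$. We obtain
\[(t_i+t_{i+2})\,(L_{i+1}L_{i+3})(q_{i,i+2})=0,\]
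and so $t_{i+2}=-t_i$ for all $i$. Applying this five times gives
$t_i=t_{i+10}=-t_i$. Hence $N=0$, and the answer is positive by Lemma
\ref{criterion}.

Suppose now that $d=4$, so that the $M_i$ are scalars. By the last
assertion of Lemma \ref{criterion}, it is enough to find a nonzero
solution of \eqref{kernel} whenever all the $M_i$ are nonzero. The
symmetric bilinear forms on $S_1\cong\CC^3$ form a space of dimension
$6$, so there is one, $B\neq0$, with $B(L_i,L_i)=0$ for
$i=1,\ldots,5$. Every linear functional on $S_1$ that kills $L_i$
equals $\det(K,L_i,-)$ for a unique $K\in S_1/\langle L_i\rangle$. We
may therefore define $N_i$ by
\[\det(N_i,L_i,-)=M_i\,B(L_i,-).\]
Since $B\neq0$ and the $L_i$ span $S_1$, we have $N\neq0$. Moreover,
\[\det(M_jN_i+M_iN_j,\,L_i,\,L_j)
=M_iM_j\bigl(B(L_i,L_j)-B(L_j,L_i)\bigr)=0.\]
So $M_jN_i+M_iN_j\in\langle L_i,L_j\rangle$ for $i\neq j$, which is
\eqref{kernel}.
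\end{proof}

\begin{rem}
The idea of making the $M_i$ vanish at selected points of $\XX(5)$
comes from \cite[Theorem 6.2]{CVT}, where it is used for $d\geq6$. The
case $d=4$ is due to L\"uroth \cite{Luroth}, and so is the role of the
conic tangent to the five lines, whose dual equation is $B$. He showed
that five lines whose vertices lie on a smooth quartic can be moved,
staying tangent to this conic, while the vertices stay on the quartic;
see \cite{Ott} for a modern account. Our vector $N$ is a first-order
substitute for this motion.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main} (2)]
If $n=1$, then $l=r\leq d$. The generic binary form is a product of $d$
pairwise independent linear forms, and any $l$ of them give a
presentation \eqref{expression}. Now let $n\geq2$. For $r\leq3$ the
answer is positive by Theorem \ref{small}. For $r\geq4$ it is negative
by Lemma \ref{count}, unless $(n,l,r)=(2,5,4)$. That case is Theorem
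\ref{five}.
\end{proof}

\end{document}
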